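\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\BA}{\mathcal{BA}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\act}{\triangleright}
\newcommand{\bw}{\overline{\omega}}
\newcommand{\om}{\overline{m}}

\begin{document}
\title{Algebras with two retractions and the comparison of
two-dimensional holonomies}
\author{Claude}
\date{Autonomous unpublished manuscript}
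\maketitle

\begin{abstract}
Faria Martins attached to a fully primitive Hopf 2-connection a
multiplicative holonomy (exact) and an additive one (blur), and showed that
they have the same image (fuzzy) in a crossed module of associative algebras.
We give a short, self-contained proof of this theorem and of its companion for
bare 2-connections. We regard both holonomies as elements of one associative
algebra with two retractions $\sigma$ and $\tau$. Their difference is then an
explicit integral with values in $\ker\sigma\cdot\ker\tau$. This identity needs
no Hopf structure, and its proof needs no calculus of iterated integrals.
\end{abstract}

\tableofcontents

\section{Introduction}

A cat$^1$-algebra is an associative algebra $E$ with two algebra retractions
$\sigma,\tau\colon E\to B$ onto a subalgebra, such that
\[
\ker\sigma\cdot\ker\tau=0=\ker\tau\cdot\ker\sigma .
\]
This is the analogue of Loday's cat$^1$-groups \cite{Lo}, and it is equivalent
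to the notion of a crossed module of associative algebras; see \cite{El} and
\cite[\S2]{CGL}. If the two products do not vanish, one can divide them out.
Universal enveloping crossed modules are built in this way \cite{CCKL,CGL}.

The holonomy of a 2-connection over a surface can be defined multiplicatively,
by a differential equation in a crossed module of groups \cite{BS,FP,SW}. For
connections on chain complexes it can also be defined additively, by an
integral. In that setting, the agreement of the two definitions was noted by
Cirio and Faria Martins \cite{CFM} and proved in detail by Arias Abad and
Sch\"atz \cite{AS}. Faria Martins \cite{FM} defined both holonomies, as formal
power series, for an arbitrary crossed module of Hopf algebras, and proved the
comparison theorems with which we are concerned. Holonomies of these kinds have
since been used for surface signatures \cite{Le}, infinitesimal 2-braidings
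\cite{Ke} and higher Lie algebroids \cite{HP}. We know of no other proof of the
comparison theorems in the generality of \cite{FM}.

\subsection{Plan of the paper}

Section \ref{alg} recalls the algebraic definitions and writes them in terms of
$\sigma$ and $\tau$. Section \ref{one} proves the two facts about ordinary
holonomy that we need. Section \ref{two} contains the comparison. From
\cite{FM} we take definitions and notation, but no results.

\subsubsection{Main results}

\begin{itemize}
\item[] \textbf{The difference formula} (Proposition \ref{main}). In any
algebra with two retractions, the multiplicative holonomy $X$ and the additive
holonomy $Y$ satisfy
\[
X'=-\beta X,\qquad Y'=-\beta\,\tau(X),\qquad X(0)=Y(0),
\]
where $\beta$ takes values in $\ker\sigma$. Hence
$X-Y=-\int\beta\,(X-\tau X)$ has coefficients in $\ker\sigma\cdot\ker\tau$.

\item[] \textbf{Exact and fuzzy holonomy} (Theorem \ref{thI}). This is the
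theorem of \cite[\S4.4.1]{FM}. It is the difference formula in a smash product.

\item[] \textbf{Exact and bare holonomy} (Theorem \ref{thII}). This is the
theorem of \cite[\S4.4.2]{FM}. It follows by applying one algebra map to the
same formula.
\end{itemize}

\subsubsection{Relation with the earlier proof}

Our argument shares two steps with \cite{FM}. The boundary of the exact
holonomy is identified by uniqueness for a linear differential equation, and
the second Peiffer relation is used to replace an element by its boundary. The
retractions of the smash product are due to Majid \cite{Ma2}. The proof of
Lemma \ref{curv} is the classical axial gauge argument; compare \cite{Ya}.

The simplification comes from doing everything in one associative algebra,
before any quotient is taken.
\begin{itemize}
\item The passage from exact to fuzzy holonomy, which in \cite{FM} goes through
an intermediate crossed module of groups and two natural transformations,
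becomes the quotient map of that algebra; see \eqref{TInc}.
\item The comparison itself uses neither a coproduct nor a group of
2-morphisms. It also computes the difference between the exact and blur
holonomies, which \cite{FM} compares only in the quotient.
\item The calculus of iterated integrals, with termwise differentiation,
integration by parts and resummation \cite[\S\S3.1.2, 3.2.3]{FM}, is replaced
by the single derivative \eqref{dtheta}.
\item The three lemmas and two theorems that construct the two counits
\cite[\S\S2.5.5--2.5.6]{FM} are replaced by Lemma \ref{xi}.
\end{itemize}

\section{Algebraic preliminaries}\label{alg}

Algebras are associative and over $\mathbb{C}$. A \emph{bare} algebra need not
have a unit. Linear and bilinear maps are extended to formal power series in
$h$ in the usual way.

\subsection{Graphs of algebras and crossed modules of bare algebras}

\begin{Definition}[Graph of algebras]
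A \emph{graph} is a unital algebra $E$, with a subalgebra $B\ni 1$ and algebra
maps $\sigma,\tau\colon E\to B$ that restrict to the identity on $B$. Its
\emph{Peiffer ideal} is
\[
L=\ker\sigma\cdot\ker\tau+\ker\tau\cdot\ker\sigma .
\]
A map of graphs is a unital algebra map commuting with $\sigma$ and $\tau$.
\end{Definition}

Maps of graphs preserve Peiffer ideals. Since $L\subset\ker\sigma\cap\ker\tau$,
the quotient $E/L$ is again a graph over $B$.

A \emph{unital pre-crossed module of bare algebras}
$\A=(\partial\colon A\to B)$ consists of a unital algebra $B$, a bare algebra
$A$ that is a unital $B$-bimodule with
\[
b(aa')=(ba)a',\qquad (ab)a'=a(ba'),\qquad (aa')b=a(a'b),
\]
and a map $\partial$ of algebras and of bimodules. These axioms say precisely
that
\[
E_\A=B\oplus A,\qquad \sigma(b+a)=b,\qquad \tau(b+a)=b+\partial a
\]
is a graph. Every graph has this form, with $A=\ker\sigma$ and
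$\partial=\tau|_A$.

One calls $\A$ a \emph{crossed module} if the second Peiffer relations
$a\,\partial(a')=aa'=\partial(a)\,a'$ hold. As $\ker\tau=\{a-\partial a\}$, the
elements $a(a'-\partial a')$ and $(a-\partial a)a'$ span $L$. Thus $\A$ is a
crossed module if and only if $L=0$, and imposing these relations means passing
to $E_\A/L$.

\subsection{Crossed modules of Hopf algebras}

A \emph{crossed module of Hopf algebras} $\HH=(\partial\colon I\to H,\act)$ is a
Hopf algebra map $\partial$, with an action making $I$ an $H$-module algebra
and coalgebra, such that, in Sweedler's notation,
\begin{gather*}
\partial(x\act v)=x_{(1)}\,\partial(v)\,S(x_{(2)}),\qquad
\partial(v)\act w=v_{(1)}\,w\,S(v_{(2)}),\\
x_{(1)}\otimes(x_{(2)}\act v)=x_{(2)}\otimes(x_{(1)}\act v),
\end{gather*}
for $x\in H$ and $v,w\in I$; see \cite{Ma2}.

Let $E_\HH=I\otimes H$ be the smash product \cite{Ma1}. It contains $I$ and $H$
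as subalgebras, with $v\otimes x=vx$, and its multiplication is determined by
\begin{equation}\label{smash}
xv=(x_{(1)}\act v)\,x_{(2)} .
\end{equation}
Put $\sigma(vx)=\epsilon(v)x$ and $\tau(vx)=\partial(v)x$. These maps respect
\eqref{smash}, because
\[
\epsilon(x_{(1)}\act v)\,x_{(2)}=x\,\epsilon(v),\qquad
\partial(x_{(1)}\act v)\,x_{(2)}
=x_{(1)}\partial(v)S(x_{(2)})x_{(3)}=x\,\partial(v).
\]
So $E_\HH$ is a graph over $H$, with $\ker\sigma=(\ker\epsilon)\otimes H$. In
\cite{FM}, the pre-crossed module of $E_\HH$ is called $\widehat{\BA}(\HH)$, and
the crossed module of $E_\HH/L$ is called $\BA(\HH)$; see also Remark
\ref{ideal}. Let $\pi\colon E_\HH\to E_\HH/L$ be the projection.

Write $H^*_\gl$ for the group of group-like series, that is, those
$g\in1+hH[[h]]$ with $\Delta g=g\otimes g$ in $(H\otimes H)[[h]]$. They satisfy
$\epsilon(g)=1$ and $S(g)=g^{-1}$. Define $I^*_\gl$ likewise. By \eqref{smash},
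\begin{equation}\label{conj}
g\act v=gvg^{-1}\quad\text{in }E_\HH[[h]],
\qquad g\in H^*_\gl,\ v\in I[[h]].
\end{equation}

\subsection{Two-morphisms as elements of a graph}

The 2-categories below have one object. The comparison theorems are equalities
between maps into their sets of 1- and 2-morphisms, so we postpone compositions
to \S\ref{compos}.

For a unital crossed module of bare algebras $\A$, the 1-morphisms of
$\Cc^+(\A)$ are the elements $b\in B[[h]]$. The 2-morphisms are the pairs
$(b,a)\colon b\Rightarrow b+\partial a$, with $a\in A[[h]]$. \emph{We identify
$(b,a)$ with $b+a\in E_\A[[h]]$.} Source and target are then $\sigma$ and
$\tau$. We use the same notation for pre-crossed modules.

For a crossed module of groups $\mathcal X=(\partial\colon G_1\to G_0)$, the
1-morphisms of $\Cc^\times(\mathcal X)$ are the elements $g\in G_0$. The
2-morphisms are the pairs $(g,e)\colon g\Rightarrow\partial(e)^{-1}g$, with
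$e\in G_1$. Two crossed modules of groups occur:
\[
\HH^*_\gl=(I^*_\gl\to H^*_\gl),\qquad
\A^*_\bullet=\big(1+hA[[h]]\to1+hB[[h]]\big).
\]
In both, the boundary is $\tau$ and the action is conjugation in the ambient
graph. The Peiffer identity $\tau(e)f\tau(e)^{-1}=efe^{-1}$ follows from the
axiom for $\partial(v)\act w$ in the first case, and from $L=0$ in the second.

The \emph{crossed module inclusion}
$\Inc_\HH\colon\HH^*_\gl\to\BA(\HH)^*_\bullet$ is the restriction of $\pi$. The
map $\Tc_\A\colon\Cc^\times(\A^*_\bullet)\to\Cc^+(\A)$ fixes 1-morphisms and
sends $(g,e)$ to $\big(g,(e^{-1}-1)g\big)$. Under our identification,
\begin{equation}\label{TInc}
\Tc_\A(g,e)=e^{-1}g,\qquad
\big(\Tc_{\BA(\HH)}\circ\Cc^\times(\Inc_\HH)\big)(g,e)=\pi(e^{-1}g).
\end{equation}

\subsection{Universal enveloping algebras}\label{env}

This subsection is needed only for Theorem \ref{thII}. Let
$\A=(\partial\colon A\to B)$ be a unital crossed module of bare algebras. Let
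$I$ and $H$ be the enveloping algebras of the commutator Lie algebras of $A$
and $B$. Let $b\in B$ act on $I$ by the derivation extending $a\mapsto ba-ab$.
With the map induced by $\partial$, this is a crossed module of Hopf algebras
\cite{FW,Ma2}, denoted by $\HH=U(\Lie\,\A)$. Let $\xi_I\colon I\to E_\A$ and
$\xi_H\colon H\to E_\A$ be the unital algebra maps extending the inclusions of
$A$ and $B$.

\begin{Lemma}\label{xi}
The formula $\xi(vx)=\xi_I(v)\,\xi_H(x)$ defines a map of graphs
$\xi\colon E_\HH\to E_\A$.
\end{Lemma}

\begin{proof}
For $b\in B$ we have $\xi_I(b\act v)=[b,\xi_I(v)]$, since both sides are
derivations along $\xi_I$ and they agree for $v\in A$. By \eqref{smash},
$bv=b\act v+vb$. Hence $\xi(yz)=\xi(y)\xi(z)$ for all $z$ when $y\in B$. The
same is clear when $y\in I$, and $B$ and $I$ generate $E_\HH$. So $\xi$ is an
algebra map. It commutes with $\sigma$ and $\tau$ on the generators $A$ and
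$B$, hence everywhere.
\end{proof}

The Peiffer ideal of $E_\A$ is zero, so $\xi(L)=0$ and $\xi=K_\A\circ\pi$ for a
map of graphs $K_\A$. This is the \emph{bare counit} $\BA(\HH)\to\A$. The
restriction of $\xi$ to group-like series is the \emph{crossed module counit}
$\Proj_\A\colon\HH^*_\gl\to\A^*_\bullet$.

\section{Holonomy over an algebra}\label{one}

\subsection{Linear differential equations}

A function or form with values in a vector space $V$ is \emph{smooth} if it is
smooth with values in some finite dimensional subspace. For values in $V[[h]]$,
smoothness, derivatives and integrals are understood coefficient by
coefficient. Derivatives and integrals therefore commute with all linear maps.
Equations involving derivatives of piecewise smooth functions are meant on the
interior of each piece.

\begin{Lemma}\label{ode}
Let $C$ be a unital algebra, and let $\alpha\colon[0,1]\to hC[[h]]$ be piecewise
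smooth, possibly with jumps. For each initial value $f(0)$, the equation
$f'=\alpha f$ has a unique continuous, piecewise smooth solution. If $C$ is a
Hopf algebra, $\alpha$ is primitive and $f(0)=1$, then $f$ is group-like.
\end{Lemma}

\begin{proof}
The equation $f(t)=f(0)+\int_0^t\alpha f$ gives each coefficient of $f$ in
terms of the lower ones. In the Hopf case, $\Delta f$ and $f\otimes f$ both
solve $\phi'=(\alpha\otimes1+1\otimes\alpha)\phi$ with $\phi(0)=1\otimes1$.
\end{proof}

\subsection{Curvature and the variation of holonomy}

Let $M$ be a manifold, $B$ a unital algebra and $\omega\in\Omega^1(M,B)$. Put
$\bw=h\omega$, and define its curvature by
\[
F(V,W)=d\bw(V,W)-[\bw(V),\bw(W)].
\]
A \emph{1-path} is a continuous, piecewise smooth map $\gamma\colon[0,1]\to M$.
Its holonomy is $P(\gamma)=f(1)$, where $f'=\bw(\gamma')f$ and $f(0)=1$. A
\emph{2-path} is a continuous map $\Gamma\colon[0,1]^2\to M$ that is smooth on
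each polygon of a finite paving of the square and constant on each vertical
side. Let $\Pc(M)$ be the collection of points, 1-paths and 2-paths of $M$.

Fix a 2-path $\Gamma(u,s)$. Put $\gamma_s=\Gamma(\cdot,s)$,
$\omega_u=\bw(\partial_u\Gamma)$ and $\omega_s=\bw(\partial_s\Gamma)$. Let
$g(u,s)$ be the inverse of the holonomy along $\gamma_s|_{[0,u]}$, and let
$p(s)=g(1,s)$. Thus
\begin{equation}\label{g}
\partial_ug=-g\,\omega_u,\qquad g(0,s)=1,\qquad p(s)=P(\gamma_s)^{-1}.
\end{equation}

Cut the square along the horizontal lines through the vertices of the paving.
Each closed strip is a row of trapezoids (or triangles) on which $\Gamma$ is
smooth. By the recursion in Lemma \ref{ode}, $g$ is continuous on the strip and
smooth on each trapezoid. In particular $p$ is continuous and piecewise smooth.

\begin{Lemma}\label{curv}
We have
$\displaystyle
p'p^{-1}=-\int_0^1 g\,F(\partial_s\Gamma,\partial_u\Gamma)\,g^{-1}\,du$.
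\end{Lemma}

\begin{proof}
Work in one strip. By \eqref{g}, the 1-form $(dg+g\,\Gamma^*\bw)g^{-1}$ has no
$du$ component. So it equals $\theta\,ds$, where
$\theta=(\partial_sg+g\omega_s)g^{-1}$. Using
$\partial_u\partial_sg=-\partial_s(g\omega_u)$ and
$\partial_u(g^{-1})=\omega_ug^{-1}$, we find on each trapezoid
\begin{equation}\label{dtheta}
\partial_u\theta
=-g\big(\partial_s\omega_u-\partial_u\omega_s-[\omega_s,\omega_u]\big)g^{-1}
=-g\,F(\partial_s\Gamma,\partial_u\Gamma)\,g^{-1}.
\end{equation}
The function $\theta$ does not jump across a side shared by two trapezoids.
Indeed, such a side is parametrised by $s$, and the pull-back of $\theta\,ds$ to
it depends only on the restrictions of $g$ and $\Gamma$ to it. Finally,
$\omega_s=0$ for $u=0,1$, so $\theta(0,s)=0$ and $\theta(1,s)=p'p^{-1}$. Now
integrate \eqref{dtheta} in $u$.
\end{proof}

\section{The holonomies of a 2-connection}\label{two}

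\subsection{The difference formula}

\begin{Definition}[2-connection]
A \emph{2-connection} with values in a graph $E$ over $B$ is a triple of forms
$\omega\in\Omega^1(M,B)$ and $m_1,m_2\in\Omega^2(M,\ker\sigma)$ such that
$\om=hm_1+h^2m_2$ satisfies $\tau(\om)=F$.
\end{Definition}

Given a 2-connection and a 2-path $\Gamma$, put
\[
\beta(s)=\int_0^1 g\,\om(\partial_s\Gamma,\partial_u\Gamma)\,g^{-1}\,du
\ \in\ h(\ker\sigma)[[h]].
\]
Define continuous functions $X,Y\colon[0,1]\to E[[h]]$ by
\begin{equation}\label{XY}
X'=-\beta X,\qquad Y'=-\beta p,\qquad X(0)=Y(0)=p(0).
\end{equation}
By uniqueness in Lemma \ref{ode}, a map of graphs carries $g,p,\beta,X,Y$ to
the corresponding functions for the image 2-connection.

\begin{Proposition}[Difference formula]\label{main}
We have $\sigma X=\sigma Y=p(0)$ and $\tau X=\tau Y=p$. Moreover
\begin{equation}\label{diff}
X(1)-Y(1)=-\int_0^1\beta\,(X-\tau X)\,ds\ \in\
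(\ker\sigma\cdot\ker\tau)[[h]]\ \subset\ L[[h]].
\end{equation}
\end{Proposition}

\begin{proof}
Since $\sigma\beta=0$, both $\sigma X$ and $\sigma Y$ are constant. Since
$\tau(\om)=F$, Lemma \ref{curv} says that $p'=-\tau(\beta)\,p$. Applying $\tau$
to \eqref{XY} now gives $\tau Y=p$ by integration, and $\tau X=p$ by uniqueness.
Therefore $(X-Y)'=-\beta\,(X-\tau X)$. The first factor is killed by $\sigma$
and the second by $\tau$.
\end{proof}

\subsection{The bare, blur, fuzzy and exact holonomies}\label{defs}

We recall the four holonomies of \cite{FM} and express them through $X$ and
$Y$. Each sends a 1-path $\gamma$ to $P(\gamma)^{-1}$. In the notation of that
paper,
\[
g(u,s)=P_{\bw}(\Gamma,[0,u],s),\qquad
g(u,s)^{-1}p(s)=P_{\bw}(\Gamma,[u,1],s).
\]

A \emph{bare 2-connection} over a unital pre-crossed module $\A$ is a
2-connection with values in $E_\A$. Its \emph{bare holonomy} is
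\[
\Fc^+(\Gamma)=\Big(p(0),\ -\int_0^1\!\!\int_0^1
g\,\om(\partial_s\Gamma,\partial_u\Gamma)\,g^{-1}p\;du\,ds\Big)=Y(1).
\]

A \emph{fully primitive Hopf 2-connection} over $\HH$ consists of forms
$\omega\in\Omega^1(M,H)$ and $m_1,m_2\in\Omega^2(M,I)$, with primitive values,
such that $\partial(\om)=F$. The counit kills primitive elements, so this is a
2-connection with values in $E_\HH$. Its \emph{blur holonomy} is its bare
holonomy $Y(1)$ in $E_\HH$. Its \emph{fuzzy holonomy} is the bare holonomy of
its image in $E_\HH/L$:
\begin{equation}\label{fuzzy}
\Zc^+(\Gamma)=\pi\big(Y(1)\big).
\end{equation}
Its \emph{exact holonomy} is $\Fc^\times(\Gamma)=\big(p(0),Q(1)^{-1}\big)$,
where $Q\colon[0,1]\to I[[h]]$ solves
\begin{equation}\label{Q}
Q'=-\Big(\int_0^1 g\act\om(\partial_s\Gamma,\partial_u\Gamma)\,du\Big)Q,
\qquad Q(0)=1.
\end{equation}
By Lemma \ref{ode}, $g$ is group-like. So, by \eqref{conj}, the integral in
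\eqref{Q} is $\beta$, and uniqueness gives
\begin{equation}\label{exact}
Q\,p(0)=X .
\end{equation}

This also shows that $\Fc^\times$ is well defined. Since $I$ is a module
coalgebra and $g\act1=1$, the action of $g$ preserves primitive elements. Hence
$\beta$ is primitive and $Q$ is group-like. Moreover
$\partial(Q(1))\,p(0)=\tau X(1)=p(1)$. Thus $\Fc^\times(\Gamma)$ is a 2-morphism
$P(\gamma_0)^{-1}\Rightarrow P(\gamma_1)^{-1}$ of $\Cc^\times(\HH^*_\gl)$.

\subsection{Comparing the exact and fuzzy holonomies}

\begin{Theorem}[Faria Martins]\label{thI}
For every crossed module of Hopf algebras $\HH$, and every fully primitive Hopf
2-connection over $\HH$, there is a commutative square
\[
\xymatrix@C=60pt{
\Cc^\times(\HH^*_\gl)\ar[d]_{\Cc^\times(\Inc_\HH)}
& \Pc(M)\ar[l]_-{\Fc^\times}\ar[d]^{\Zc^+}\\
\Cc^\times\big(\BA(\HH)^*_\bullet\big)\ar[r]_-{\Tc_{\BA(\HH)}}
& \Cc^+\big(\BA(\HH)\big).}
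\]
\end{Theorem}

\begin{proof}
Both routes send a 1-path $\gamma$ to $P(\gamma)^{-1}$. By \eqref{TInc} and
\eqref{exact}, the long route sends a 2-path to $\pi(Q(1)\,p(0))=\pi(X(1))$. By
\eqref{fuzzy}, the short route sends it to $\pi(Y(1))$. These are equal by
\eqref{diff}.
\end{proof}

\begin{Remark}[The ideal]\label{ideal}
We have formed $\BA(\HH)$ by imposing the second Peiffer relations, as
prescribed in the Introduction of \cite{FM} and as used in the proof given
there. In \cite[\S2.2.2]{FM} only the generators $\partial(a)a'-a\partial(a')$
are listed. These alone do not yield a crossed module in general, and the
theorem would fail for the smaller ideal. For example, take $H=\mathbb{C}$,
$I=\mathbb{C}[x]$ with $x$ primitive, and $\partial=\epsilon$, so that all
these generators vanish. On $M=\mathbb{R}^2$, let $\omega=0$, $m_2=0$, and let
$m_1$ be $x$ times the area form. Then $X(1)=e^{h\lambda x}$ and
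$Y(1)=1+h\lambda x$, where $\lambda$ is the signed area of $\Gamma$.
\end{Remark}

\subsection{Comparing the exact and bare holonomies}

Let $\A$ be a unital crossed module of bare algebras, and let
$\HH=U(\Lie\,\A)$, as in \S\ref{env}. The condition $\partial(\om)=F$ involves
the product of $B$ only through commutators. So a bare 2-connection over $\A$
is also a fully primitive Hopf 2-connection over $\HH$, and $\xi$ carries the
latter to the former.

\begin{Theorem}[Faria Martins]\label{thII}
For every bare 2-connection over $\A$, the following maps
$\Pc(M)\to\Cc^+(\A)$ coincide:
\[
\Tc_\A\circ\Cc^\times(\Proj_\A)\circ\Fc^\times
=\Cc^+(K_\A)\circ\Zc^+=\Fc^+ .
\]
\end{Theorem}

\begin{proof}
Compute $P$, $X$ and $Y$ in $E_\HH$. All three maps send a 1-path $\gamma$ to
$\xi(P(\gamma))^{-1}$. On a 2-path, the first gives $\xi(X(1))$, by
\eqref{TInc} and \eqref{exact}. The second gives $K_\A\pi(Y(1))=\xi(Y(1))$. The
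third also gives $\xi(Y(1))$, because $\xi$ is a map of graphs. Now use
\eqref{diff} and $\xi(L)=0$.
\end{proof}

The larger diagram in the Introduction of \cite{FM} has two further cells. They
say that $\xi=K_\A\circ\pi$ on group-like series, and that
$K_\A(e^{-1}g)=K_\A(e)^{-1}K_\A(g)$. So that diagram commutes as well.

\subsection{Compositions}\label{compos}

The proofs of Theorems \ref{thI} and \ref{thII} are complete. We add that the
same description shows that the maps in them preserve compositions.

Write a 2-morphism $(g,e)$ of $\Cc^\times$ as $z=e^{-1}g$. This loses nothing,
since $g=\sigma z$. In both $\Cc^\times$ and $\Cc^+$, horizontal composition and
whiskering are then the product of the graph. If $c=\tau z_1=\sigma z_2$, the
vertical composite of $z_1$ and $z_2$ is $z_2c^{-1}z_1$ in $\Cc^\times$, and
$z_1-c+z_2$ in $\Cc^+$. These differ by
\[
(z_2-c)\,c^{-1}(z_1-c)\in L[[h]],
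\]
so $\Tc_\A$ is a 2-functor.

\begin{Proposition}
The exact holonomy, the fuzzy holonomy and the bare holonomy over a crossed
module preserve all compositions.
\end{Proposition}

\begin{proof}
In the last two cases the Peiffer ideal is zero, so $Y=X$. It is therefore
enough to treat $X$. For composition of 1-paths and vertical composition of
2-paths, solve the defining linear equation on two consecutive intervals.

For a horizontal composite $\Gamma_1\Gamma_2$, of which whiskering is a special
case, we have $p=p_1p_2$ and $\beta=\beta_1+p_1\beta_2p_1^{-1}$. On the other
hand,
\[
(X_1X_2)'=-\big(\beta_1+X_1\beta_2X_1^{-1}\big)X_1X_2 .
\]
Conjugating $\beta_2$ by $X_1$ is the same as conjugating it by
$\tau X_1=p_1$. This is clear if $L=0$. In the exact case it holds because
$X_1=Q_1p_1(0)$ with $Q_1$ group-like, so that
\[
Q_1wQ_1^{-1}=\partial(Q_1)\act w=\partial(Q_1)\,w\,\partial(Q_1)^{-1},
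\qquad w\in I[[h]].
\]
Hence $X=X_1X_2$ by uniqueness.
\end{proof}

\end{document}
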